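\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Standard compact Clifford-Klein forms\\ and the unitary trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ and $L$ be reductive subgroups of a semisimple Lie group $G$ without compact factors. We give a short proof that every co-compact action of $L$ on $G/H$, proper or not, is transitive. It follows that $(G,H,L)$ gives a standard compact Clifford-Klein form exactly when $\fg=\fh+\fl$ and $\fh\cap\fl$ is compact. This criterion is due to Boche\'nski and Tralle under additional assumptions, and to Mehdi and Olbrich in general. Our proof rests on Weyl's unitary trick and on the fact that a bounded polynomial is constant.
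\end{abstract}

\section{Introduction}

\subsection{The problem and earlier results}

Throughout, $G$ is a connected linear real semisimple Lie group. We call a subgroup of $G$ {\it reductive} if it is closed and connected and its Lie algebra is preserved by some Cartan involution of $\fg$. Closed connected semisimple subgroups are reductive \cite{mos}. A subgroup $L$ acts {\it co-compactly} on $G/H$ if $G=LCH$ for some compact set $C\subset G$.

\begin{definition}[\cite{kob}, \cite{kk}]
Let $H,L\subset G$ be reductive. The triple $(G,H,L)$ is {\it standard} if the action of $L$ on $G/H$ is proper and co-compact.
\end{definition}

The group $L$ has a torsion-free co-compact lattice $\Gamma$ \cite{bor}, and the triple is standard exactly when $\Gamma$ acts properly and co-compactly on $G/H$. The manifold $\Gamma\backslash G/H$ is then called a {\it standard compact Clifford-Klein form}. One reason to classify these forms is Kobayashi's conjecture that a space $G/H$ which has a compact Clifford-Klein form has a standard one; see \cite{ky} and \cite{kmt}. Another is their role in spectral theory \cite{kk}, \cite{mo}.

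The classical examples come from decompositions $\fg=\fh+\fl$, which Onishchik \cite{on} classified for simple $\fg$. Table \ref{tab} recalls the examples with $\fg$ absolutely simple. Compact ideals of $\fh$ and $\fl$ are omitted, and the embeddings are described in \cite{on}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\fg$ & $\fh$ & $\fl$\\
\hline
$\mathfrak{su}(2,2n)$ & $\mathfrak{sp}(1,n)$ & $\mathfrak{su}(1,2n)$\\
$\mathfrak{so}(2,2n)$ & $\mathfrak{so}(1,2n)$ & $\mathfrak{su}(1,n)$\\
$\mathfrak{so}(4,4n)$ & $\mathfrak{so}(3,4n)$ & $\mathfrak{sp}(1,n)$\\
$\mathfrak{so}(3,4)$ & $\fg_{2(2)}$ & $\mathfrak{so}(1,4)$\\
$\mathfrak{so}(8,8)$ & $\mathfrak{so}(7,8)$ & $\mathfrak{so}(1,8)$\\
\hline
\end{tabular}
\caption{Decompositions which give standard triples (after \cite{on}, \cite{bt}).}
\label{tab}
\end{table}

The problem is to show that every standard triple comes from a decomposition. Tojo \cite{tojo} determined the irreducible symmetric spaces with standard compact forms. Exceptional $\fg$ were treated by computer in \cite{bjt}, and split $\fg$ in \cite{bt0}. Boche\'nski and Tralle \cite[Theorem 2]{bt} proved that $\fg=\fh+\fl$ for absolutely simple $\fg$, provided that $\fh^c$ is regular in $\fg^c$ or that $\fh$ and $\fl$ are both absolutely simple. Mehdi and Olbrich \cite[Proposition 2.4]{mo} proved a result they had announced earlier: if $G$ has no compact factors, then $L$ is transitive on $G/H$ for every standard triple.

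We give a simpler proof, which also shows that properness is not needed.

\begin{theorem}\label{thm:main}
Assume that $G$ has no compact factors, and let $H,L\subset G$ be reductive. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $L$ acts co-compactly on $G/H$;
\item[\rm(ii)] $\fg=\fh+\fl$;
\item[\rm(iii)] $G=LH$.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) contains the main theorem of \cite{bt}, with no assumption of regularity or simplicity. We have not found it in the literature for non-proper actions. The equivalence of (ii) and (iii) goes back to Onishchik \cite[Theorem 3.1]{on}, and is reproved on the way.

Call a subalgebra of $\fg$ {\it compact} if the Killing form of $\fg$ is negative definite on it. Theorem \ref{thm:main} gives the following criterion, which contains \cite[Theorem 3]{bt}.

\begin{theorem}\label{thm:standard}
Under the assumptions of Theorem \ref{thm:main}, the following conditions are equivalent:
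\begin{enumerate}
\item[\rm(a)] the triple $(G,H,L)$ is standard;
\item[\rm(b)] $G=LH$ and $H\cap L$ is compact;
\item[\rm(c)] $\fg=\fh+\fl$ and $\fh\cap\fl$ is compact.
\end{enumerate}
\end{theorem}

As in \cite{bt} and \cite{mo}, the explicit list of standard triples with $\fg$ simple is then read off from \cite{on}.

\subsection{Method of proof}

Let $U$, $U_l$, $U_h$ be compact forms of $G$, $L$, $H$. The argument has three parts.
\begin{enumerate}
\item If $U\neq U_lU_h$, then averaging produces a non-constant polynomial on $U$ which is invariant under $U_l$ on the left and $U_h$ on the right.
\item By the unitary trick, the same polynomial defines a non-constant function on $L\backslash G/H$. If this space is compact, the function is bounded on $G$.
\item This is impossible, because $G$ is generated by unipotent one-parameter subgroups, and a bounded polynomial is constant along each of them.
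\end{enumerate}

The earlier proofs start from the restrictions that properness and co-compactness place on the non-compact parts of $\fg$, $\fh$ and $\fl$. The basic one is Kobayashi's dimension formula \cite[Theorem 4.7]{kob}, which comes from the cohomological dimension of a lattice in $L$. From there, \cite{bt} proceeds through root space decompositions, Dynkin's classification and a case analysis. The proof in \cite{mo} proceeds through symplectic linear algebra and the fundamental group of the Lagrangian Grassmannian. We need neither the common starting point nor either continuation.

The tools we use are classical. Lemma \ref{lem:weyl} is Weyl's unitary trick. Lemma \ref{lem:bounded} is a familiar argument from proofs of the Borel density theorem. Lemma \ref{lem:compact} is an explicit case of the fact that the invariants of a compact group separate its orbits; a counterpart for complex algebraic groups follows from Luna's theorem on closed orbits \cite{luna}. The study of decompositions through compact forms is due to Onishchik \cite{on}, and Subsection \ref{sub:red} repeats an argument of Montgomery \cite{mon}. Our contribution is the observation that co-compactness passes to the compact forms by way of invariant polynomials.

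\section{Preliminaries}

\subsection{Notation}\label{sub:not}

General facts on Lie groups can be found in \cite{knapp}. We recall two of them. The first is Weyl's theorem: a connected Lie group whose Lie algebra is compact and semisimple is compact and has finite fundamental group. The second is that an orbit of a connected Lie group is open exactly when the orbit map is a submersion. For connected Lie subgroups $L,H$ of any Lie group $G$, and $g\in G$, this reads
\begin{equation}\label{eq:open}
LgH\ \text{is open in}\ G\quad\Longleftrightarrow\quad \fg=\fl+\Ad(g)\fh .
\end{equation}

Any two Cartan involutions of $\fg$ are conjugate under $G$. Thus, after replacing $H$ by a conjugate, we can find one Cartan involution $\theta$ which preserves both $\fh$ and $\fl$. In this situation we write
$$\fg=\fk+\fp,\qquad \fh=\fk_h+\fp_h,\qquad \fl=\fk_l+\fp_l$$
for the eigenspace decompositions of $\theta$, and put
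$$\fu=\fk+i\fp,\qquad \fu_h=\fk_h+i\fp_h,\qquad \fu_l=\fk_l+i\fp_l .$$
These are real forms of the complexifications $\fg^c,\fh^c,\fl^c$. Let $U,U_h,U_l$ be the connected Lie subgroups of $GL(\fg^c)$ with Lie algebras $\ad\fu$, $\ad\fu_h$, $\ad\fu_l$. The Killing form $B$ is negative definite on $\fu$. The group $U$ is compact and acts on $\fu$ by orthogonal transformations. We regard $\Ad G$ as a subgroup of $GL(\fg^c)$ as well.

By a {\it polynomial} we mean a complex polynomial in the matrix entries of $x\in\End(\fg^c)$. Given subgroups $G_1,G_2\subset GL(\fg^c)$, we call a polynomial $f$ {\it $(G_1,G_2)$-invariant} if
$$f(axb)=f(x)\qquad\text{for all } a\in G_1,\ b\in G_2,\ x\in\End(\fg^c).$$

\subsection{The unitary trick}

\begin{lemma}\label{lem:weyl}
Let $f$ be a polynomial.
\begin{enumerate}
\item[\rm(1)] If $f$ is $(U_l,U_h)$-invariant, then it is $(\Ad L,\Ad H)$-invariant.
\item[\rm(2)] If $f$ is constant on $\Ad G$, then it is constant on $U$.
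\end{enumerate}
\end{lemma}

\begin{proof}
(1) Left invariance under $U_l$ gives $df_x(\ad X\circ x)=0$ for all $x$ and all $X\in\fu_l$. This equation is complex linear in $X$, so it holds for $X\in\fl^c\supset\fl$. Since $L$ is connected, $f$ is left invariant under $\Ad L$. The same argument applies on the right.

(2) The entire function $X\mapsto f(e^{\ad X})$ on $\fg^c$ is constant on the real form $\fg$, hence constant. Every element of the compact connected group $U$ has the form $e^{\ad X}$ with $X\in\fu$.
\end{proof}

\section{Two properties of polynomials}

\begin{lemma}\label{lem:bounded}
If $G$ has no compact factors, then every polynomial which is bounded on $\Ad G$ is constant on $\Ad G$.
\end{lemma}

\begin{proof}
Let $f$ be such a polynomial, let $x\in\Ad G$, and let $X\in\fg$ be $\ad$-nilpotent. Then $f(xe^{t\ad X})$ is a bounded polynomial in $t\in\mathbb{R}$, so it is constant. Hence the left invariant vector field of $X$ annihilates $f|_{\Ad G}$.

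The span of all such $X$ is $\Ad G$-invariant, so it is an ideal. It meets every simple ideal of $\fg$ non-trivially, because a non-compact simple Lie algebra has non-zero restricted root vectors. So the span is $\fg$, and the differential of $f|_{\Ad G}$ vanishes.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $U_1,U_2$ be closed subgroups of $U$. If every $(U_1,U_2)$-invariant polynomial is constant on $U$, then $U=U_1U_2$.
\end{lemma}

\begin{proof}
Put $n=\dim\fg$ and $\chi(x)=n+\tr x$. In an orthonormal basis of $\fu$, each $u\in U$ is a real orthogonal matrix. Hence $0\le\chi(u)\le 2n$, and $\chi(u)=2n$ only for $u=1$. For $m\geq1$, integration against the normalized Haar measures defines a $(U_1,U_2)$-invariant polynomial
$$f_m(x)=\int_{U_1}\int_{U_2}\chi(axb)^m\,db\,da .$$
Fix $u\in U$. By assumption $f_m(u)=f_m(1)$ for all $m$. The $L^m$-norms of a continuous function on a compact group tend to its sup norm, so
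$$\max_{U_1uU_2}\chi=\lim_{m\to\infty}f_m(u)^{1/m}=\lim_{m\to\infty}f_m(1)^{1/m}=\max_{U_1U_2}\chi=2n .$$
Therefore $1\in U_1uU_2$, that is, $u\in U_1U_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the semisimple case}\label{sec:ss}

In this section $H$ and $L$ are semisimple, as they are throughout \cite{bt}. This assumption is used only in Step 2.

Condition (iii) clearly implies (i), and it implies (ii) by \eqref{eq:open}. Also by \eqref{eq:open}, condition (ii) gives an open $L$-orbit in $G/H$. So it is enough to prove the following statement.

\begin{quote}
{\it If $L$ acts on $G/H$ co-compactly or with an open orbit, then it acts transitively.}
\end{quote}

This statement does not change when $H$ is replaced by a conjugate. We may therefore use the setting of Subsection \ref{sub:not}.

{\bf Step 1.} {\it Every $(\Ad L,\Ad H)$-invariant polynomial $f$ is constant on $\Ad G$.}

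If $G=LCH$ with $C$ compact, then $f(\Ad G)=f(\Ad C)$ is bounded, and Lemma \ref{lem:bounded} applies. If there is an open orbit, then the real analytic function $f\circ\Ad$ is constant on an open double coset, hence on $G$.

{\bf Step 2.} {\it We have $\fg=\fl+\fh$.}

By Lemma \ref{lem:weyl} and Step 1,
\begin{equation}\label{eq:const}
\text{every $(U_l,U_h)$-invariant polynomial is constant on $U$.}
\end{equation}
The groups $U_l$ and $U_h$ are compact by Weyl's theorem, so Lemma \ref{lem:compact} gives $U=U_lU_h$. Applying \eqref{eq:open} to $U$, we get $\fu=\fu_l+\fu_h$. Hence $\fg^c=\fl^c+\fh^c$, and so $\fg=\fl+\fh$.

{\bf Step 3.} {\it We have $G=LH$.}

Let $P_l$ and $P_h$ be the orthogonal projections of $\fg$ onto $\fl$ and $\fh$ for the inner product $-B(X,\theta Y)$. Since $\theta\fl=\fl$, the kernel of $P_l$ is also the $B$-orthogonal complement of $\fl$. Hence $P_l$ commutes with $\Ad L$. Likewise, $P_h$ commutes with $\Ad H$. Extend both projections complex linearly to $\fg^c$. As $\det=1$ on $\Ad G$, the polynomial
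$$D(x)=\det(P_l\,x+x\,P_h)$$
is $(\Ad L,\Ad H)$-invariant.

The operator $P_l+P_h$ on $\fg$ is positive semidefinite with kernel $(\fl+\fh)^\perp$, which is zero by Step 2. By Step 1, it follows that $D(\Ad g)=D(1)\neq0$ for every $g\in G$. Thus $P_l\Ad(g)+\Ad(g)P_h$ maps $\fg$ onto $\fg$. Its image lies in $\fl+\Ad(g)\fh$, so by \eqref{eq:open} every double coset $LgH$ is open. Since $G$ is connected, there is only one double coset. \qed

\section{Completion of the proofs}

\subsection{Theorem \ref{thm:main} in the reductive case}\label{sub:red}

If $\fl$ or $\fh$ has a center, then $U_l$ or $U_h$ may fail to be closed. The only point of Section \ref{sec:ss} which needs a new justification is the passage from \eqref{eq:const} to $U=U_lU_h$. We use the argument of \cite{mon}.

As a subalgebra of $\fu$, the algebra $\fu_l$ is the sum of a compact semisimple ideal and its center. Accordingly $U_l=S_lZ_l$, where $S_l$ is compact, connected and semisimple, and $Z_l$ is connected and central in $U_l$. The closure of $U_l$ is $\overline{U_l}=S_l\overline{Z_l}$, and $\overline{Z_l}$ is a central torus in it. In the same way $\overline{U_h}=S_h\overline{Z_h}$.

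By \eqref{eq:const} and Lemma \ref{lem:compact}, the compact connected group $M=\overline{U_l}\times\overline{U_h}$ acts transitively on $U$ by $(a,b)\cdot u=aub^{-1}$. Let $M_1$ be the stabilizer of $1$. The subgroup $S=S_l\times S_h$ is compact, connected and normal in $M$, and $M/S$ is abelian. Hence $T=M/SM_1$ is a torus. The fibre bundle
$$U=M/M_1\longrightarrow T$$
has connected fibres, namely the $S$-orbits. So the finite group $\pi_1(U)$ maps onto $\pi_1(T)$, and $T$ is a point. Thus $S$ is transitive on $U$, which gives $U=S_lS_h=U_lU_h$. \qed

\subsection{Proof of Theorem \ref{thm:standard}}

By Theorem \ref{thm:main}, each of (a), (b), (c) implies $G=LH$, so we may assume this equality. Then $G/H\cong L/(H\cap L)$ as an $L$-space. The action is co-compact, and it is proper exactly when $H\cap L$ is compact. Thus (a) and (b) are equivalent.

Since $G=LH$, every conjugate of $H$ has the form $lHl^{-1}$ with $l\in L$. Passing to this conjugate replaces $H\cap L$ by $l(H\cap L)l^{-1}$. To compare (b) and (c), we may therefore assume that $\theta$ preserves $\fh$ and $\fl$.

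Let $K\subset G$ be the maximal compact subgroup with Lie algebra $\fk$. We have the Cartan decompositions $H=(K\cap H)\exp\fp_h$ and $L=(K\cap L)\exp\fp_l$. Uniqueness in $G=K\exp\fp$ gives
$$H\cap L=(K\cap H\cap L)\exp(\fp_h\cap\fp_l).$$
This group is compact exactly when $\fp_h\cap\fp_l=0$. The latter holds exactly when $B$ is negative definite on $\fh\cap\fl=(\fk_h\cap\fk_l)+(\fp_h\cap\fp_l)$. \qed

\begin{remark}
Both theorems remain true if $H$ and $L$ have finitely many components. Indeed, passing to the identity components affects neither co-compactness, nor properness, nor the compactness of $H\cap L$.
\end{remark}

\begin{remark}
Neither hypothesis of Theorem \ref{thm:main} can be omitted. Take $H=\{1\}$. If $G=G_1\times G_2$ with $G_2$ compact and non-trivial, then $L=G_1$ acts properly and co-compactly on $G/H$, but not transitively. The same is true of the non-reductive subgroup $L=AN$ given by an Iwasawa decomposition $G=KAN$ of a non-compact simple group.
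\end{remark}

\end{document}
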